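\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{bm}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}
\title{Exact speed of thin fronts in strong, rapidly varying random shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thin fronts moving in a shear flow with Ornstein-Uhlenbeck amplitude are
studied analytically. For strong flows with short correlation time $\tau_f$
we compute exactly the front speed, the distribution of the local slope and
that of the leading point. The solution covers the sinusoidal, Couette and
Poiseuille profiles. In the sinusoidal flow the speed enhancement, in units
of its adiabatic value, is asymptotic to
$2\pi^{5/2}\Gamma(1/4)^{-2}(\tau_f/t_w)^{1/2}$, where $t_w$ is the wrinkling
time, with explicit error bounds valid for all parameters. The same formula
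gives an upper bound, with the best possible constant, for an arbitrary
shear profile in a channel. Consequences for the bending of the propagation
speed are discussed.
\end{abstract}

\maketitle

How fast a reaction spreads through a moving fluid is a basic question for
premixed flames \cite{W85,Peters} and for autocatalytic reactions in liquids
\cite{LMRS03}. When the reaction zone is very thin, the front is carried by
the fluid and advances along its normal with the bare velocity $v_0$. Even
in this geometrical optics limit, reviewed in Ref.~\cite{XYR24}, the average
speed $V_f$ can rarely be computed. Steady shear flows are the classical
solvable case \cite{EMS95,ABP00}. For weak random flows the enhancement
follows a $4/3$ power law \cite{KA92}, whose prefactor has been related to
forced Burgers turbulence and bounded by the replica method \cite{MK08}. For
related Hamilton-Jacobi equations with white-in-time forcing, the existence
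of a stationary state \cite{EKMS00} and of an enhanced speed \cite{Seeger}
has been proved, but neither is known in closed form.

Unsteady shear flows are the simplest setting in which to study time
correlations, which have been proposed as a cause of the bending of $V_f$ at
high flow intensity \cite{D99,A00,KBM01}. For time periodic shears Khouider,
Bourlioux and Majda \cite{KBM01} showed that the flow time scale must be
compared with the time $t_w$ needed to wrinkle the front. Chinappi, Cencini
and Vulpiani \cite{CCV06}, whose work is our starting point, simulated a
sinusoidal shear with Ornstein-Uhlenbeck amplitude. They found that the
speed and its fluctuations drop when the correlation time $\tau_f$ falls
below $t_w$, and that additional cusps appear, but they gave no law for
these effects. For fronts of finite thickness with KPP reaction, Nolen and
Xin \cite{NX07} proved a variational principle and bounds which show a
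similar slowdown. We are not aware of an exact speed for any of these models
at short correlation time.

The purpose of this paper is to solve the model of Ref.~\cite{CCV06} for
strong, short correlated flows, and to control the error at finite values of
the parameters. The main observation is that in a strong flow the front
position is a concave function of the local value of the velocity profile.
This turns the distribution of the front slope into an exit probability,
which can be calculated. All the results are analytical.

We first fix the model. The reacted material fills the region
$x\le h(y,t)$ of a channel $0\le y\le\ell$, and the velocity field is
$\bm u=(U(t)g(y),0)$ with $g\in C^2[0,\ell]$. The $G$-equation reads
\begin{equation}
\partial_t h=v_0\sqrt{1+(\partial_y h)^2}+U(t)g(y),\qquad h(y,0)=0,
\label{eq:G}
\end{equation}
and its solution is given by the Huygens construction inside the channel,
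Eq.~(\ref{eq:huygens}) below. The amplitude is a stationary
Ornstein-Uhlenbeck process,
$\av{U(t)U(0)}=U_{rms}^2e^{-|t|/\tau_f}$, so that
$\av{|U|}=\sqrt{2/\pi}\,U_{rms}$. Brackets denote ensemble averages, a bar
the average across the channel, and $\|\cdot\|$ the maximum norm. The
instantaneous speed is proportional to the front length,
$v_f(t)=v_0\overline{\sqrt{1+(\partial_yh)^2}}$, and $V_f$ is its long time
average.

We call a profile \emph{solvable} if $g'>0$ and $\ln g'$ is concave on
$(0,\ell)$. The periodic flow of Ref.~\cite{CCV06} is of this kind: by
mirror symmetry it reduces to $g=-\cos(2\pi y/L)$ on a half period
$\ell=L/2$. So are the Couette flow and each half of the Poiseuille flow.
Define
\begin{equation}
w(y)=\int_0^y g'(y')^2dy',\qquad I=w(\ell),\qquad
V_*=\kappa\,U_{rms}\sqrt{2v_0\tau_f I},\qquad
\kappa=\frac{2\pi}{\Gamma(1/4)^2}\simeq0.478 .
\label{eq:Vstar}
\end{equation}
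We shall prove the following four results.

$i)$ For a solvable profile and all values of $v_0$, $U_{rms}$ and $\tau_f$,
\begin{equation}
V_*-v_0\tau_f\|g'\|\av{|U|}\;\le\;V_f\;\le\;V_*+v_0 .
\label{eq:main}
\end{equation}
Hence, for a fixed profile, $V_f/V_*\to1$ in the limit of strong, short
correlated flows,
\begin{equation}
V_*/v_0\to\infty,\qquad v_0\tau_f/\ell\to0 .
\label{eq:limit}
\end{equation}

$ii)$ The bound $V_f\le v_0+V_*$ holds for every profile in the channel. It
also holds for a finite sum $\sum_jU_j(t)g_j(y)$ of independent modes, with
$V_*^2$ equal to the sum of the values for the single modes. By $i)$, the
constant $\kappa$ cannot be lowered.

$iii)$ For the sinusoidal flow put $t_w=L/v_0$ and $r=\tau_f/t_w$. There is
a nondecreasing function $\Phi(r)$ such that the normalized speed
$V_n=(V_f-v_0)/\av{|U|}$ of Ref.~\cite{CCV06} lies between
$\Phi(r)-v_0/\av{|U|}$ and $\Phi(r)$. For every $r>0$,
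\begin{gather}
K\sqrt r-2\pi r\le\Phi(r)\le K\sqrt r,\qquad
K=\frac{2\pi^{5/2}}{\Gamma(1/4)^2}\simeq2.66,
\label{eq:small}\\
\frac{1-e^{-1/(4r)}}{14}\le1-\Phi(r)\le\frac{\pi}{16\,r}.
\label{eq:large}
\end{gather}
The adiabatic value is therefore approached at a rate of exact order
$t_w/\tau_f$.

$iv)$ Take a solvable profile, set $\sigma^2=2U_{rms}^2\tau_f/v_0$, and
observe the front at a time $t$ chosen uniformly in $[0,t_1]$. Let
$v_0t_1/\ell\to\infty$ together with (\ref{eq:limit}), at any relative rate.
Then $[h(y,t)-h(0,t)]/\sigma$ converges in law, in the maximum norm, to a
random shape $H(y)$. For almost every $y$ the slope $H'(y)$ is distributed
as $S(w(y),I)$, where
\begin{equation}
S(x,J)=\sgn(JB-x)\,|JB-x|^{1/2}\,|N| .
\label{eq:S}
\end{equation}
Here $N$ is a standard Gaussian variable and $B$ is an independent
Beta$(\frac14,\frac14)$ variable, with density
$\sqrt\pi\,\Gamma(1/4)^{-2}[B(1-B)]^{-3/4}$ on $(0,1)$. The shape has a
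single leading point $y_*$, and $w(y_*)/I$ is distributed as $B$. Moreover
$v_f/V_*$ converges, with all its moments, to a variable of mean one and
nonzero variance.

We begin by reducing the problem to one driven by white noise. Throughout
the derivations we choose the time unit so that $v_0=1$, and $C$ denotes
constants which depend only on $g$ and $\ell$. A \emph{ray} is a path
$\gamma(s)\in[0,\ell]$ with Lipschitz constant at most one. The time $s$
runs backward from the observation time $t$, and $Y(s)=\int_{t-s}^tU\,dt'$.
The Huygens principle states that, for $0\le T\le t$,
\begin{equation}
h(y,t)=\max_{\gamma(0)=y}\Big\{\int_0^T\!\sqrt{1-\dot\gamma^2}\,ds
+\int_0^T\! g(\gamma)\,dY+h(\gamma(T),t-T)\Big\}.
\label{eq:huygens}
\end{equation}
As usual, this function is locally Lipschitz and satisfies (\ref{eq:G})
almost everywhere. Dropping the first integral, which lies between $0$ and
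$T$, we define for a continuous initial shape $\varphi$
\begin{equation}
k_T[Y,\varphi](y)=\max_{\gamma(0)=y}
\Big\{\int_0^Tg(\gamma)\,dY+\varphi(\gamma(T))\Big\}.
\label{eq:k}
\end{equation}
This is the solution of $\partial_tk=|\partial_yk|+Ug$. For rough $Y$ the
integral is defined by parts, and for every ray
\begin{equation}
\Big|\int_0^Tg(\gamma)\,dY\Big|\le
\|g\|\,\big(|Y(0)|+|Y(T)|\big)+\|g'\|\int_0^T|Y|\,ds .
\label{eq:parts}
\end{equation}

The slopes are controlled by the recent history of the flow. With
$R=\max_{s\le2\ell}|Y(s)|$,
\begin{equation}
|\partial_yh|\le2+CR,\qquad|\partial_yk_T|\le CR,
\label{eq:lip}
\end{equation}
where the second bound requires $T\ge2\ell$ or $\varphi=0$. Indeed, given a
ray $\gamma$ starting from $y+\delta$, $\delta>0$, let
\[
D(s)=\min\Big\{\delta\Big[1-\frac{s-\gamma(s)+\gamma(0)}{\ell}\Big]_+,\;
\min_{s'\le s}\gamma(s')\Big\}.
\]
This function decreases from $\delta$ and vanishes for $s\ge2\ell$. The path
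$\gamma-D$ starts from $y$ and stays in the channel. Its velocity is almost
everywhere $\dot\gamma$, $0$ or $(1-\delta/\ell)\dot\gamma+\delta/\ell$, so
it is a ray. By concavity of $\sqrt{1-\dot\gamma^2}$ it loses at most
$2\delta$ in the first integral of (\ref{eq:huygens}). It loses at most
$CR\delta$ in the second, because $g(\gamma)-g(\gamma-D)$ has size and total
variation at most $C\delta$. The case $\delta<0$ is symmetric, and
(\ref{eq:lip}) follows.

The maximum over all rays of the integrals in (\ref{eq:huygens}) is
subadditive in the time interval. By Kingman's theorem \cite{King} and
(\ref{eq:lip}), $\bar h(t)/t$ converges almost surely and in mean to a
constant. This constant is $V_f$, as one sees by averaging (\ref{eq:G}) over
$y$ and $t$. In the same way the limits
\[
\Lambda=\lim_{t\to\infty}\frac{\av{\bar k_t[Y,0]}}{t},\qquad
\lambda=\lim_{t\to\infty}\frac{\av{\bar k_t[W,0]}}{t}
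\]
exist, $W$ being a standard Wiener process. They satisfy
\begin{equation}
\Lambda\le V_f\le\Lambda+1,\qquad
\sigma\lambda-\tau_f\|g'\|\av{|U|}\le\Lambda\le\sigma\lambda .
\label{eq:compare}
\end{equation}
The first pair of inequalities is immediate. For the second pair, integrate
the Langevin equation of $U$ to obtain
\begin{equation}
Y(s)=\sigma W(s)+\tau_f\,[U(t-s)-U(t)] .
\label{eq:langevin}
\end{equation}
Applying (\ref{eq:parts}) to $\tau_fU(t-s)$ gives the lower bound on
$\Lambda$. Now let $\tilde U$ be an independent copy of $U$. Since
$\av{Y(s)^2}=\sigma^2[s-\tau_f(1-e^{-s/\tau_f})]$, the Gaussian process
\begin{equation}
Y(s)+\tau_f\,[\tilde U(s)-\tilde U(0)]
\label{eq:complete}
\end{equation}
has stationary increments and variance $\sigma^2s$, so it is distributed as
$\sigma W$. As $k_t$ is convex in $Y$, Jensen's inequality gives
$\av{k_t[Y,0]}\le\sigma\av{k_t[W,0]}$, which is the upper bound. We can now
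derive the four results in turn.

$i)$ By (\ref{eq:compare}) we have to show that $\lambda=\kappa\sqrt I$.
Take $z=g(y)$ as transverse coordinate. The integral in (\ref{eq:k}) becomes
linear, $\int z\,dY$, and rays are the paths with
\begin{equation}
|\dot z|\le c(z),\qquad c(g(y))=g'(y).
\label{eq:convex}
\end{equation}
Since $c'=g''/g'$, for a solvable profile $c$ is concave and these paths
form a convex set. (For the sinusoidal flow with $L=2\pi$ the constraint is
the disk $z^2+\dot z^2\le1$.) It follows that $k=k_T[Y,0]$ is concave in
$z$. In particular it first rises and then falls, so that
\begin{equation}
\ell\,\overline{|\partial_yk|}=2\max_yk-k(0)-k(\ell).
\label{eq:unimodal}
\end{equation}
By (\ref{eq:parts}) the right side is continuous under uniform limits of
$Y$. The average over $y$ and $t$ of $\partial_tk=|\partial_yk|+Ug$
therefore extends from smooth to Wiener paths, and gives
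\begin{equation}
\av{\bar k_t[W,0]}=\int_0^t\av{\overline{|\partial_yk_T[W,0]|}}\,dT .
\label{eq:length}
\end{equation}
It remains to find the distribution of the slope.

Consider a backward characteristic with a trial slope $p_0$,
\begin{equation}
\dot\eta=\sgn p,\qquad dp=-g'(\eta)\,dY,\qquad
\eta(0)=y\in(0,\ell),\quad p(0)=p_0,
\label{eq:char}
\end{equation}
followed up to the time $s_e$ at which $\eta$ reaches a wall. We claim that
the side of exit tells whether $p_0$ is too large or too small. Precisely,
if $s_e\le T$ then, for every $\varphi$,
\begin{equation}
k_T(y')-k_T(y)\le p_0\,\frac{g(y')-g(y)}{g'(y)}
\qquad
\begin{cases}
\text{for all }y'>y&\text{if }\eta(s_e)=\ell,\\
\text{for all }y'<y&\text{if }\eta(s_e)=0.
\end{cases}
\label{eq:shoot}
\end{equation}
Where the slope exists, it is thus at most $p_0$ in the first case and at
least $p_0$ in the second.

The proof adapts the sufficiency argument of concave optimal control
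\cite{M66,RW00}. Let $\gamma$ be an optimal ray for $y'$, and put
$z=g(\eta)$, $\Delta=g(\gamma)-z$ and $q=p/g'(\eta)$. From (\ref{eq:char}),
$dq=-dY-|q|c'(z)\,ds$ and $q\dot z=|q|c(z)$. Using (\ref{eq:convex}) for
$\gamma$ and then the concavity of $c$,
\[
d(q\Delta)+\Delta\,dY=\big[q\dot\Delta-|q|c'(z)\Delta\big]ds
\le|q|\big[c(z+\Delta)-c(z)-c'(z)\Delta\big]ds\le0 .
\]
In both cases of (\ref{eq:shoot}), $\eta$ must meet $\gamma$ at a first time
$s_m\le s_e$, and $q\Delta\to0$ there. This is true even if they meet at a
wall where $g'=0$: since $g'$ is monotone near that wall,
$|\Delta|/g'(\eta)$ is at most the distance of $\eta$ from it. Hence
$\int_0^{s_m}\Delta\,dY\le q(0)\Delta(0)$. The ray which follows $\eta$ up
to $s_m$ and $\gamma$ afterwards competes in the maximum defining $k_T(y)$,
and this proves (\ref{eq:shoot}). The resulting link between a distribution
function and an exit probability is in the spirit of Siegmund duality
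\cite{S76,GT24}.

For $Y=W$ the exit problem does not depend on the profile. Indeed
$w(\eta)$ moves at speed $g'(\eta)^2$, which is also the rate at which the
variance of $p$ grows, so a change of clock removes $g$ from both equations.
To make this precise, let $\beta(u)$ be a Wiener process started at $p_0$
and define
\begin{equation}
A(u)=w(y)+\int_0^u\sgn\beta\,du',\qquad\xi=w^{-1}(A),\qquad
s(u)=\int_0^u\frac{du'}{g'(\xi)^2},
\label{eq:clock}
\end{equation}
until $A$ reaches $0$ or $I$. This happens at the latest during the first
excursion of $\beta$ longer than $I$. The exit of $A$ is analogous to that
of a randomly accelerated particle \cite{BB00}, and we treat it by the
standard device of observing $A$ at the zeros of $\beta$ (see, e.g.,
Ref.~\cite{IK00}).

We need three known facts. First, the signed excursion lengths of $\beta$,
summed up to a given local time, form a symmetric stable process of index
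$\alpha=1/2$ \cite{RY}. Second, for $\alpha<1$ neither this process nor its
left limits ever hit a prescribed point different from the starting one
\cite{Bertoin}. Third, a symmetric $\alpha$-stable process started at
$x\in(0,I)$ leaves the interval on the upper side with probability equal to
the Beta$(\frac\alpha2,\frac\alpha2)$ distribution function at $x/I$
\cite{BGR61}.

Put $\eta(s(u))=\xi(u)$ and $p(s(u))=\beta(u)$, so that $\dot\eta=\sgn p$.
By the second fact, $\beta\ne0$ when $A$ exits. The last stretch of $\eta$
is then straight, and $s_e<\infty$. The local martingale
$-\int_0^ud\beta/g'(\xi)$ has quadratic variation $s(u)$, and so equals
$W(s(u))$ for some Wiener process $W$ \cite{RY}. We have thus constructed a
solution of (\ref{eq:char}) with $Y=W$.

Let $Q(x,p_0)$, with $x=w(y)$, be the probability that it exits at $\ell$.
Since $A$ is monotone during each excursion, the third fact gives
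$Q(x,0)=\Prob(IB\le x)$. For $p_0\neq0$, $A$ moves straight until the first
zero $T_{p_0}$ of $\beta$, which is distributed as $p_0^2/N^2$. Therefore
\begin{equation}
Q(x,p_0)=\Prob\big(IB\le x+T_{p_0}\sgn p_0\big)
=\Prob\big(S(x,I)\le p_0\big).
\label{eq:Q}
\end{equation}

We now transfer this to the front. Let $e_T(y,p_0)=\Prob(s_e>T)$. For
$T\ge\ell$ one has $e_T\le\Prob(T_{p_0}\le I)$, because a characteristic
which never turns exits within a time $\ell$. By dominated convergence
$\epsilon_T=\iint e_T\,dp_0\,dy\to0$ as $T\to\infty$. The paths $Y$ for
which the inequality in (\ref{eq:shoot}) holds for all $\varphi$ and all
$y'>y$ form a closed set. By our construction its Wiener measure is at least
$Q-e_T$; uniqueness for (\ref{eq:char}) is not needed. The analogous set for
$y'<y$ has measure at least $1-Q-e_T$.

Take $T\ge2\ell$ and let $P_i=\partial_yk_T[W,\varphi_i]$, $i=1,2$, where
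the initial shapes may be random and may depend on $W$. By (\ref{eq:lip})
these slopes exist almost surely for almost every $y$, and
\[
\Prob(\max_iP_i\le p_0)\ge Q-e_T,\qquad
\Prob(\min_iP_i\ge p_0)\ge1-Q-e_T .
\]
Integrating over $p_0$ and $y$,
\begin{equation}
\iint\big|\Prob(P_1\le p_0)-Q\big|\,dp_0\,dy\le\epsilon_T,\qquad
\int_0^\ell\av{|P_1-P_2|}dy\le2\epsilon_T .
\label{eq:forget}
\end{equation}
The first inequality and (\ref{eq:length}) show that $\lambda$ is the
average of $\av{|S(w(y),I)|}$ across the channel.

This quantity is in fact independent of $y$, by an identity of potential
theory \cite{PS31} which is easily verified. For $0<x<1$ the substitution
$B/(1-B)=e^v\,x/(1-x)$ gives
\[
\frac{dB}{|B-x|^{1/2}[B(1-B)]^{3/4}}=
\frac{dv}{[x(1-x)]^{1/4}\,|2\sinh(v/2)|^{1/2}} .
\]
The right side is even in $v$, so
\begin{equation}
\av{\sgn(B-x)\,|B-x|^{-1/2}}=0 .
\label{eq:balance}
\end{equation}
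Hence $\av{|B-x|^{1/2}}$ is constant on $[0,1]$. At $x=0$ it is the Beta
integral $\sqrt\pi\,\Gamma(1/4)^{-2}\,\pi\sqrt2$. Multiplying by
$\av{|N|}=\sqrt{2/\pi}$ we find
\begin{equation}
\av{|S(x,J)|}=\kappa\sqrt J\qquad(0\le x\le J).
\label{eq:mean}
\end{equation}
Thus $\lambda=\kappa\sqrt I$, and (\ref{eq:main}) is proved.

$ii)$ For a general flow concavity is lost, and cusps can form inside the
channel. We show that they can only lower the speed, by means of an entropy
inequality of Kruzhkov type \cite{K70} built from (\ref{eq:S}). The bounds
(\ref{eq:lip}) and (\ref{eq:compare}) apply mode by mode. Absorbing each
$\sigma_j$ in $g_j$, it is enough to prove $\lambda\le\kappa\sqrt I$ for the
forcing $\sum_jg_j\,dW_j$, where now
\[
a(y)=\sum_jg_j'(y)^2,\qquad w(y)=\int_0^ya\,dy',\qquad I=w(\ell).
\]

Fix $\varepsilon>0$, and put $J=I+2\varepsilon$ and $x=w(y)+\varepsilon$.
Let $Q(x,p)$ and $\rho(x,p)$ be the distribution function and the density of
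$S(x,J)$, and let $b$ be the density of $JB$. Differentiating (\ref{eq:Q}),
with $\pm$ the sign of $p$,
\begin{equation}
\rho(x,p)=2\int_0^\infty b(x\pm v)\,\frac{e^{-p^2/2v}}{\sqrt{2\pi v}}\,dv,
\qquad
\partial_p\rho=\mp2\av{b(x\pm T_p)}=\mp2\,\partial_xQ .
\label{eq:rho}
\end{equation}
By (\ref{eq:balance}), $\rho$ is continuous at $p=0$. Moreover
$\av{b(x\pm T_p)}$ is bounded uniformly in $p$ and $y$, because $b$ is
bounded within $\varepsilon/2$ of $x$ and the density of $T_p$ at $v$ is at
most $1/v$. So $\rho$ is uniformly Lipschitz in $p$. Define
\[
E(y,p)=\tfrac12\av{|p+S(x,J)|},\qquad
\psi=\partial_pE=\tfrac12-Q(x,-p),\qquad
F(y,p)=\int_0^p\psi(y,p')\sgn p'\,dp' .
\]
Then $\psi$ increases with $p$, and (\ref{eq:rho}) gives
\begin{equation}
\partial_p^2E=\rho(x,-p),\qquad
\partial_yF=\tfrac12a(y)\,[\rho(x,-p)-\rho(x,0)] .
\label{eq:EF}
\end{equation}
At $y=0$ the negative part of $S$ has mean at most $\sqrt\varepsilon$, and
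so has the positive part at $y=\ell$. Consequently
\begin{equation}
F(0,p)\ge\tfrac12|p|-\sqrt\varepsilon\quad(p\ge0),\qquad
F(\ell,p)\le-\tfrac12|p|+\sqrt\varepsilon\quad(p\le0).
\label{eq:walls}
\end{equation}

Suppose first that the $g_j$ are polynomials, and replace the noise by kicks
$n^{-1/2}\sum_jN_jg_j(y)$, with independent standard Gaussian $N_j$,
arriving at the times of a Poisson process of rate $n$. At a time $s$ after
a kick, $k(y)$ is the maximum of the kicked shape over
$[y-s,y+s]\cap[0,\ell]$. So between kicks $k(y,t)$ is continuous and
piecewise polynomial, it has no strict local maximum, and $p=\partial_yk$
obeys $\partial_tp=\partial_y|p|$ on each piece. At the walls
$\partial_tk(0)=p(0)\ge0$ and $\partial_tk(\ell)=-p(\ell)\ge0$. A corner
moves with velocity $-[\,|p|\,]/[p]$, where square brackets now denote the
jump from left to right. Therefore
\begin{equation}
\frac{d}{dt}\int_0^\ell E\,dy=F(\ell,p(\ell))-F(0,p(0))
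-\int_0^\ell(\partial_yF)(y,p)\,dy
-\sum_{\rm corners}\Big([F]-\frac{[E]\,[\,|p|\,]}{[p]}\Big).
\label{eq:entropy}
\end{equation}
Each term of the sum equals $[p]$ times the covariance of $\psi(y,p')$ and
$\sgn p'$, for $p'$ uniform between the two slopes. If $[p]>0$ the term is
nonnegative, because both functions are nondecreasing. If $[p]<0$ the two
slopes cannot have opposite signs, since there is no strict maximum, and the
term vanishes.

The kicks do not change $k(0)$ and $k(\ell)$ on average. By Taylor's formula
they change $\int E\,dy$ at the mean rate
$\frac12\int a\,\rho(x,-p)\,dy+O(n^{-1/2})$. By (\ref{eq:EF}) this cancels
the part of $-\int\partial_yF\,dy$ which depends on the unknown slope. For
$M=\int E\,dy+\frac12(k(0)+k(\ell))$, Eqs.~(\ref{eq:walls}) and
(\ref{eq:entropy}) then give
\[
\frac{d\av M}{dt}\le\frac12\int_0^J\rho(x,0)\,dx+2\sqrt\varepsilon+O(n^{-1/2})
=\kappa\sqrt J+2\sqrt\varepsilon+O(n^{-1/2}).
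\]
In the last step we used (\ref{eq:rho}), by which the first term equals
$\sqrt{2/\pi}\av{\sqrt{JB}}$.

We integrate in time, using $E\ge0$ and the initial value
$M=\kappa\sqrt J\,\ell/2$. Then we let $n\to\infty$ at fixed $t$. By
(\ref{eq:parts}), $k$ is a Lipschitz functional of the driving paths. These
converge in law to Wiener paths, and their maxima are bounded in mean
square, so the averages converge. Letting $\varepsilon\to0$,
\[
\tfrac12\av{k(0,t)+k(\ell,t)}\le\kappa\sqrt I\,(t+\ell/2).
\]
Again by (\ref{eq:parts}), this extends to general $g_j$ by approximation in
$C^1$. Together with (\ref{eq:lip}) it gives $\lambda\le\kappa\sqrt I$, as
required.

$iii)$ For the sinusoidal flow $\Lambda$ is proportional to $U_{rms}$.
Measuring $y$ in units of $L$ and time in units of $\tau_f$, the only other
parameter in (\ref{eq:k}) is the maximal velocity of the rays, which is $r$.
Hence $\Lambda=\av{|U|}\Phi(r)$ with $\Phi$ nondecreasing. Since
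$I=\pi^2/L$ and $\|g'\|=2\pi/L$, the bounds on $V_n$ and
Eq.~(\ref{eq:small}) follow from (\ref{eq:compare}) and $i)$.

To obtain (\ref{eq:large}), note that $\av{|U|}-\Lambda$ is the smallest
time average along a ray of the loss $|U|-Ug(\gamma)\ge0$. As a trial ray
let $\gamma(t)$ be the amount of time in $[t-\ell/2,t+\ell/2]$ during which
$U>0$. If $f$ is the fraction of this window in which $U$ has sign opposite
to $U(t)$, the loss is $|U|(1-\cos\pi f)\le\pi|U|f$. For Gaussian variables
$\av{U(0)\sgn U(s)}=\av{|U|}e^{-|s|/\tau_f}$, so
\[
\av{|U|f}=\frac{\av{|U|}}{2\ell}\int_{-\ell/2}^{\ell/2}
\big(1-e^{-|s|/\tau_f}\big)ds\le\frac{\ell\av{|U|}}{8\tau_f}
=\frac{\av{|U|}}{16\,r}.
\]
This is the upper bound in (\ref{eq:large}).

Conversely, let $U_1$ and $U_2$ be the amplitudes at two times separated by
$L/4$. Over such an interval $g(\gamma)$ changes by at most $\sqrt2$ along
any ray. If $U_1U_2<0$, the two losses therefore add up to at least
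$(2-\sqrt2)\min(|U_1|,|U_2|)$. In all cases their sum is at least
$(2-\sqrt2)\,m$, where $m=(|U_1|+|U_2|-|U_1+U_2|)/2$. Since
\[
\frac{\av m}{\av{|U|}}=1-\sqrt{\frac{1+e^{-1/(4r)}}2}
\ge\frac{1-e^{-1/(4r)}}4
\]
and $(2-\sqrt2)/8>1/14$, averaging over time gives the lower bound.

$iv)$ For $T'>T$ one has $k_{T'}[W,0]=k_T[W,\varphi]$ with a suitable random
$\varphi$. By (\ref{eq:forget}), $\partial_yk_T[W,0]$ therefore converges in
mean to a limit $H'(y)$ with the law (\ref{eq:S}), and
\begin{equation}
\int_0^\ell\av{|\partial_yk_T[W,\varphi]-H'|}dy\le2\epsilon_T
\label{eq:attract}
\end{equation}
for every random $\varphi$ and $T\ge2\ell$. We set $H(0)=0$. For $t\ge T$
choose $\varphi=h(\cdot,t-T)/\sigma$. By (\ref{eq:huygens}),
(\ref{eq:parts}) and (\ref{eq:langevin}),
\[
\av{\|h(\cdot,t)/\sigma-k_T[W,\varphi]\|}\le T/\sigma+C(1+T)\sqrt{\tau_f}\,,
\]
uniformly in $t$. The right side vanishes in the limit (\ref{eq:limit}), and
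the probability that $t<T$ vanishes as $t_1\to\infty$. Since $T$ is
arbitrary, (\ref{eq:attract}) shows that the rescaled front converges to
$H$.

The limit is concave in $z$ and $H'\ne0$ almost everywhere, so its maximum
$y_*$ is unique. For almost every $y$,
\[
\Prob(y_*>y)=\Prob(H'(y)>0)=\Prob(IB>w(y)),
\]
which is the stated law of the leading point.

As for the instantaneous speed, Jensen's inequality applied to
(\ref{eq:complete}) bounds each moment of $R/\sigma$ by that of
$\max_{s\le2\ell}|W|$. By (\ref{eq:lip}), all the moments of $v_f/\sigma$
stay bounded. The length of the front satisfies
\[
v_f/\sigma\ge\big[2\max_yh-h(0,t)-h(\ell,t)\big]/(\sigma\ell).
\]
By (\ref{eq:unimodal}), which also holds for $H$, the right side converges
to $\overline{|H'|}$, whose mean is $\kappa\sqrt I$. The mean of the left
side is $\av{\bar h(t_1)}/(\sigma t_1)\le
1/\sigma+\av{\bar k_{t_1}[W,0]}/t_1$, and this bound tends to
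$\kappa\sqrt I$ as well. The difference of the two sides thus vanishes in
mean, and $v_f/V_*$ converges to $\overline{|H'|}/(\kappa\sqrt I)$ with all
its moments. This variable has mean one. It is not constant, because by
(\ref{eq:lip}) it is at most $C\max_{s\le2\ell}|W|$, which is arbitrarily
small with positive probability. This completes the derivation.

These results make the observations of Ref.~\cite{CCV06} quantitative. In
the regime (\ref{eq:limit}) the front speed and its standard deviation both
scale as $U_{rms}(\tau_f/t_w)^{1/2}$, so the relative fluctuations remain of
order one. The pattern differs from the steady one, which has one tip and
one cusp per period, located at the two extrema of $g$. In the limit shape
the leading point lies strictly between the extrema. Moreover the slope does
not tend to zero at either of them, since there the law of $|H'|$ tends to
that of $\sqrt{IB}\,|N|$, which has no atom at zero. The periodic limit
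front has therefore two tips and two cusps per period.

We can also say when time correlations produce bending. At fixed $\tau_f$,
Eq.~(\ref{eq:huygens}) is a maximum of affine functions of $U_{rms}$. So
$V_f$ is convex in $U_{rms}$, and there is no bending, however short the
correlation time. Bending appears if $\tau_f$ decreases with the intensity.
For the sinusoidal flow with $\tau_f$ equal to the turnover time
$L/U_{rms}$, Eq.~(\ref{eq:main}) gives at every intensity
\begin{equation}
-\sqrt{8\pi}\,v_0\le
V_f-\frac{2\sqrt2\,\pi^2}{\Gamma(1/4)^2}\sqrt{v_0U_{rms}}\le v_0 ,
\end{equation}
that is a square root law with coefficient $2.12\ldots$ and a bounded
remainder.

Some questions remain open. We have no closed form for $\Phi(r)$ at
intermediate $r$, or for the limiting variance of $v_f$. When $V_*\ll v_0$
our bounds still hold, but they do not determine the small enhancement
$V_f-v_0$, for which the weak flow theory of Refs.~\cite{KA92,MK08} is the
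appropriate tool. Finally, Eq.~(\ref{eq:Vstar}) has no adjustable parameter
and could be compared with experiments on autocatalytic fronts in Hele-Shaw
cells \cite{LMRS03} driven by a random flow rate. For a Poiseuille profile
in a gap of width $d$, with $U$ the velocity on the midplane, $I=8/(3d)$ and
$V_*\simeq1.10\,U_{rms}\sqrt{v_0\tau_f/d}$.

\end{document}
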